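\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,float,algorithm,algpseudocode,hyperref}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\Query}{\textsc{Query}}
\newcommand{\Forbid}{\textsc{Forbid}}

\title{A Short Proof for Deterministic Disjoint Paths in Expanders\\ via Levels and Evictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Buci\'c, He, Huang and Saranurak on edge-disjoint paths in expanders. Consider a graph with $n$ vertices, $m$ edges, conductance $\phi$ and minimum degree $\delta$, and demand pairs that use each vertex at most $k$ times. All pairs can be joined deterministically by edge-disjoint paths
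\begin{enumerate}
\item of length at most $18\log(n)/\phi$, in time $O(mn\min\{k,\phi^{-1}\log^2 n\})$, if $\phi^3\delta\ge 2^{15}k\log^2 n$;
\item of length at most $n^{o(1)}/\phi$, in time $m^{1+o(1)}$, if $\phi^3\delta\ge n^{o(1)}k$.
\end{enumerate}
The first part slightly improves both the original hypothesis and the original running time.

In place of alternating forests we use a single loop. An unrouted pair takes a short path and evicts the pairs of lower level that are in its way. If it finds no such path, it moves up one level. Two counting inequalities show that $q$ pairs need at most $3q$ path searches in total.
\end{abstract}

\section{Introduction}

In the \emph{edge-disjoint paths problem} we are given a graph $G$ with $n$ vertices and $m$ edges, together with demand pairs $(s_1,t_1),\dots,(s_q,t_q)$. We must join each $s_i$ to $t_i$ by a path, using no edge twice. The problem is NP-hard in general, but on expanders a solution exists under mild conditions, and the question is how quickly it can be found. Write $\vol(S)$ for the sum of the degrees in a vertex set $S$, and $\partial_G S$ for the set of edges leaving $S$. The graph has \emph{conductance} at least $\phi$ if $|\partial_G S|\ge\phi\min\{\vol(S),\vol(V\setminus S)\}$ for all $S\subseteq V$.

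\paragraph{Routing on Strong and Weak Expanders.}
For regular graphs with very strong expansion, a line of work running from Peleg and Upfal~\cite{PU89} to Frieze~\cite{Fri01} reached the optimal number of pairs. Alon and Capalbo~\cite{AC07} and Dragani\'c and Nenadov~\cite{DN23} gave deterministic online algorithms in that setting. Buci\'c, He, Huang and Saranurak~\cite{BHHS25} obtained the first fast deterministic algorithms that allow sub-constant conductance.

\paragraph{Our Results.}
We reprove their main theorem in the following form.

\begin{theorem}\label{thm:main}
There is a function $\gamma(n)=n^{o(1)}$ with the following property. Suppose that $G$ has $n$ vertices, $m$ edges, conductance at least $\phi$ and minimum degree $\delta$, and that no vertex lies in more than $k$ demand pairs. Then edge-disjoint paths joining all the pairs can be found deterministically,
\begin{enumerate}
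\item with lengths at most $18\log(n)/\phi$ and in time $O(mn\min\{k,\phi^{-1}\log^2n\})$, provided that $\phi^3\delta\ge 2^{15}k\log^2n$;
\item with lengths at most $\gamma(n)/\phi$ and in time $m^{1+o(1)}$, provided that $\phi^3\delta\ge\gamma(n)k$.
\end{enumerate}
\end{theorem}

Part 2 is the second part of \cite[Theorem 1.1]{BHHS25}. The first part of that theorem assumes $\phi^3\delta\ge(35\log n)^3k$ and allows time $mn^{1+o(1)}\min\{k,\phi^{-1}\}$. Since $2^{15}=32^3$, it follows from Part 1.

\paragraph{From Paths to Hypergraph Matching.}
Following~\cite{BHHS25}, we regard a short path for a demand pair as a hyperedge, made up of the pair and the edges of the path.

\begin{definition}
In a \emph{bipartite hypergraph} $H=(A,B,E)$, each edge $e$ consists of one vertex of $A$ and a nonempty set $B(e)\subseteq B$. The \emph{rank} of $e$ is $|B(e)|$, and $H$ is \emph{$r$-bounded} if all ranks are at most $r$. A \emph{perfect matching} is a set of pairwise disjoint edges covering $A$.
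\end{definition}

\begin{definition}\label{def:haxell}
A set $F\subseteq B$ \emph{blocks} $a\in A$ if it meets every edge containing $a$. The hypergraph satisfies the \emph{$\varphi$-strong Haxell condition} if every $F\subseteq B$ blocks at most $|F|/\varphi$ vertices of $A$.
\end{definition}

This restates the condition $\tau(E_S)\ge\varphi|S|$ of~\cite{BHHS25}, where $\tau(E_S)$ is the least size of a set that blocks every vertex of $S\subseteq A$.

\paragraph{Our Technical Contribution.}
The matching algorithm of~\cite{BHHS25} develops Annamalai's method~\cite{Ann18}. It grows alternating forests from maximal or approximate half layers, collapses and rebuilds the layers, and bounds the number of rounds by counting signature vectors. We show that under the same hypothesis a greedy rule with evictions is enough. The rule asks for one hyperedge at a time, and one analysis covers both parts of Theorem~\ref{thm:main}. For explicitly given hypergraphs it yields the following bound; Table~\ref{tab} compares it with earlier ones.

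\begin{theorem}\label{thm:hyper}
In an $r$-bounded bipartite hypergraph satisfying the $4r^2$-strong Haxell condition, a perfect matching can be found deterministically in time $O(p\log p)$, where $p=\sum_{e\in E}|e|$.
\end{theorem}

\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|}
\hline
Source & Condition on $\tau(E_S)$ & Time\\
\hline
Haxell~\cite{Hax95} & $>(2r-1)(|S|-1)$ & existence only\\
Annamalai~\cite{Ann18} & $>(2r-1+\epsilon)(|S|-1)$ & $p^{\mathrm{poly}(r/\epsilon)}$\\
Buci\'c et al.~\cite{BHHS25} & $\ge d\,r^2|S|$ with $d\ge4$ & $p^{1+O(1/\sqrt{\log d})}$\\
Theorem~\ref{thm:hyper} & $\ge 4r^2|S|$ & $O(p\log p)$\\
\hline
\end{tabular}
\caption{Perfect matchings in $r$-bounded bipartite hypergraphs.}\label{tab}
\end{table}

With breadth-first search as its only subroutine, our proof is self-contained and gives the paths of Part 1 in time $O(mnk)$. For the other two time bounds we replace that search by published shortest-path data structures, namely Even--Shiloach trees~\cite{ES81} and Chuzhoy's decremental structure~\cite{Chu21}. They affect only how a single path is found, and play no part in making the paths disjoint. Chuzhoy's structure takes the place of the multicommodity flow algorithm~\cite{HHLRS24} used in~\cite{BHHS25}.

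\subsection{Related Works}

\paragraph{Hypergraph Matching.}
The closest work is~\cite{BHHS25}. From it we take the hypergraph formulation, the idea of an oracle that may return edges of larger rank than necessary, and the statement of Lemma~\ref{lem:far} up to its constant. Alternating trees also underlie the algorithms of Graf and Haxell~\cite{GH20} and Hajebi and Haxell~\cite{HH26}. Like Annamalai's, these work close to Haxell's threshold when $r$ is fixed, which our argument does not.

\paragraph{Levels and Evictions.}
Letting an unmatched vertex displace others, with progress measured by increasing labels, is the principle of the auction~\cite{Ber88} and push--relabel~\cite{GT88} algorithms. Motwani~\cite{Mot89} used expansion to keep augmenting paths short. In online matching on expanders, requests rejected by a greedy rule are passed to a further level, and expansion makes the levels shrink geometrically; see for example~\cite{BMVZ13}. In that construction each level has its own resources, whereas our levels all compete for the same set $B$.

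\paragraph{Routing by Dynamic Shortest Paths.}
Decremental shortest paths were used to speed up multicommodity flow by M\k{a}dry~\cite{Mad10} and by Chuzhoy~\cite{Chu21}. More recently, Haeupler and Paramonov~\cite{HP26} gave a randomized algorithm for dynamic expander routing with polylogarithmic congestion.

\subsection{Organization and Preliminaries}

\paragraph{Organization.}
Section~\ref{sec:overview} explains the idea. Section~\ref{sec:oracle} defines the oracle and states the matching lemma. Section~\ref{sec:paths} derives Theorem~\ref{thm:main} from that lemma, and Section~\ref{sec:matching} proves the lemma.

\paragraph{Preliminaries.}
Logarithms are binary. Graphs are simple and have $n\ge2$ vertices. The bound $\phi\in(0,1]$ is given to the algorithm, which uses it to set the path length, as in~\cite{BHHS25}. In particular $G$ is connected and $n-1\le m<n^2$. Demand pairs may repeat and are counted with multiplicity. We discard pairs with $s_i=t_i$, so $q\le nk/2$. For a bipartite hypergraph $H$, we write $H_{\le h}$ for the hypergraph obtained by keeping only the edges of rank at most $h$.

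\section{Technical Overview}\label{sec:overview}

\paragraph{Why Evictions Die Out.}
Suppose we match the vertices of $A$ greedily. Each chosen edge uses at most $r$ vertices of $B$, so the Haxell condition leaves at most $r/\varphi$ blocked vertices per chosen edge. We promote a blocked vertex to the next level, where it may ignore all edges chosen at lower levels. The edge it then picks evicts at most $r$ edges, whose owners must choose again. Thus a choice causes about $r/\varphi$ promotions on average, and a promotion causes about $r$ new choices. The process should die out when $r^2/\varphi$ is small, and Section~\ref{sec:matching} proves that it does for $\varphi=4r^2$.

\paragraph{Why Deletions Suffice.}
An edge chosen at level $j$ stays forbidden to the levels $0,\dots,j$ even after it has been evicted. The count above already pays for this waste. As a result, each level sees a fixed copy of $G$ that only loses edges, and it only ever asks for a short path between two given vertices.

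\section{Reducing Hypergraph Perfect Matching to Single-Edge Queries}\label{sec:oracle}

The matching algorithm accesses the hypergraph through the following interface.

\begin{definition}
An \emph{$h$-oracle} for $H=(A,B,E)$ stores a set $F\subseteq B$, initially empty, and supports two operations.
\begin{itemize}
\item $\Forbid(b)$ adds $b\in B$ to $F$.
\item $\Query(a)$ returns either $\bot$ or an edge of $H$ that contains $a\in A$ and is disjoint from $F$. It may return $\bot$ only if $F$ blocks $a$ in $H_{\le h}$.
\end{itemize}
\end{definition}

\begin{lemma}[Matching Lemma]\label{lem:matching}
Let $H=(A,B,E)$ be $r$-bounded with $A\neq\emptyset$, and suppose that $H_{\le h}$ satisfies the $4r^2$-strong Haxell condition. Then a deterministic algorithm finds a perfect matching of $H$ using at most $1+\log|A|$ copies of an $h$-oracle. In total it makes at most $3|A|$ calls to \Query{} and spends $O(|B|)$ time outside the oracles.
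\end{lemma}

The proof is in Section~\ref{sec:matching}. The set $B$ blocks all of $A$, so the hypothesis of the lemma implies
\begin{equation}\label{eq:size}
4r^2|A|\le|B|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Remove the isolated vertices of $B$, so that $|B|\le p$, and take $h=r$. The oracle keeps a bit array for $F$ and, for each $a\in A$, a list of the edges containing $a$. To answer $\Query(a)$, it deletes edges from the front of this list for as long as they meet $F$. It then returns the front edge, or $\bot$ if the list is empty. This is correct because $F$ only grows. The cost is $O(p)$ per copy plus $O(r)$ per query. By Lemma~\ref{lem:matching} and \eqref{eq:size}, the total is $O(p\log p)$.
\end{proof}

\section{Routing All Demand Pairs in an Expander}\label{sec:paths}

Throughout this section, $G$ and the demand pairs are as in Theorem~\ref{thm:main}, and
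\[
h=\lfloor 18\log(n)/\phi\rfloor .
\]

\begin{definition}
For $r\ge h$, the \emph{demand-path hypergraph} $H$ with length bound $r$ has $A=\{1,\dots,q\}$ and $B=E(G)$. It has an edge $\{i\}\cup E(P)$ for each $i\in A$ and each $s_i$--$t_i$ path $P$ of length at most $r$.
\end{definition}

This hypergraph is $r$-bounded and is never built explicitly. Its perfect matchings are exactly the solutions to our problem with lengths at most $r$. A set $F\subseteq E(G)$ blocks $i$ in $H_{\le h}$ exactly when $s_i$ and $t_i$ are at distance more than $h$ in $G\setminus F$. We first bound the number of such pairs, and then implement the oracle.

\subsection{Few Deletions Block Few Pairs}

The next lemma is derived in~\cite{BHHS25} from expander pruning~\cite{SW19}. We prove it directly by the standard method of removing a maximal sparse set and growing balls.

\begin{lemma}\label{lem:far}
For every $F\subseteq E(G)$, at most $24k|F|/(\phi\delta)$ demand pairs are at distance more than $h$ in $G\setminus F$.
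\end{lemma}

\begin{proof}
Put $G'=G\setminus F$. All volumes are measured in $G$, so $\vol(V)=2m$. Choose $X\subseteq V$ maximal under inclusion subject to
\[
\vol(X)\le\tfrac32m\qquad\text{and}\qquad|\partial_{G'}X|\le\tfrac\phi4\vol(X).
\]
Such a set exists, because the empty set satisfies both conditions. Since $\vol(V\setminus X)\ge m/2\ge\vol(X)/3$, we have $|\partial_GX|\ge\frac\phi3\vol(X)$. Therefore
\[
|F|\ge|\partial_GX|-|\partial_{G'}X|\ge\tfrac{\phi}{12}\vol(X),
\]
and it suffices to show that at most $2k\vol(X)/\delta$ pairs are at distance more than $h$. If $\vol(X)>m/2$, this holds because $q\le kn/2\le km/\delta$. So assume that $\vol(X)\le m/2$.

Fix $v\notin X$, and let $U_i$ be the ball of radius $i$ around $v$ in $G'-X$. Suppose that $\vol(U_i)\le m$. Then $X\cup U_i$ has volume at most $\frac32m$, so the maximality of $X$ gives
\[
|\partial_{G'}(X\cup U_i)|>\tfrac\phi4\vol(X)+\tfrac\phi4\vol(U_i).
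\]
At most $\frac\phi4\vol(X)$ of these edges leave from $X$, and the others go from $U_i$ to $U_{i+1}\setminus U_i$. Hence
\[
\vol(U_{i+1})\ge(1+\tfrac\phi4)\vol(U_i)\ge2^{\phi/4}\vol(U_i).
\]
Let $R=\lceil8\log(n)/\phi\rceil\le9\log(n)/\phi$. Since $2^{\phi R/4}\ge n^2>m$, it follows that $\vol(U_R)>m$.

Any two sets of volume more than $m$ intersect. So any two vertices outside $X$ are at distance at most $2R\le h$ in $G'$. Every pair at distance more than $h$ therefore has an endpoint in $X$, and there are at most $k|X|\le k\vol(X)/\delta$ such pairs.
\end{proof}

\begin{corollary}\label{cor:haxell}
Let $\beta\ge1$ be an integer with $\phi^3\delta\ge2^{15}\beta^2k\log^2n$, and let $H$ be the demand-path hypergraph with length bound $r=\beta h$. Then $H_{\le h}$ satisfies the $4r^2$-strong Haxell condition.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:far} gives the $\varphi$-strong Haxell condition with
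\[
\varphi=\frac{\phi\delta}{24k}\ge\frac{2^{15}}{24}\cdot\frac{\beta^2\log^2n}{\phi^2}\ge4\cdot18^2\cdot\frac{\beta^2\log^2n}{\phi^2}\ge4r^2.\qedhere
\]
\end{proof}

In this situation Lemma~\ref{lem:matching} applies, and \eqref{eq:size} gives $qr\le m$. So the algorithm uses $O(\log n)$ copies of the oracle, at most $3q$ queries, and $O(m)$ further time.

\subsection{Disjoint Paths via Exact Shortest Paths}

An \emph{Even--Shiloach tree}~\cite{ES81} with root $s$ and depth $h$ is a deterministic data structure for a graph undergoing edge deletions. It maintains a shortest-path tree on the vertices within distance $h$ of $s$, in total time $O(mh)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 1]
Apply Corollary~\ref{cor:haxell} with $\beta=1$, so that $r=h$. We give two $h$-oracles and use the one with the better bound.

The first answers $\Query(i)$ by a breadth-first search to depth $h$ from $s_i$ in $G\setminus F$. Creating a copy and answering a query each take $O(m)$ time, so the total is $O(mq)=O(mnk)$.

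The second maintains an Even--Shiloach tree of depth $h$ in $G\setminus F$ from every vertex. It answers $\Query(i)$ in time $O(h)$ by looking up $t_i$ in the tree of $s_i$. Each copy costs $O(mnh)$, so the total is $O(mnh\log n+qh)=O(mn\phi^{-1}\log^2n)$.
\end{proof}

\subsection{Disjoint Paths via Approximate Shortest Paths: Almost-Linear Time}

We use the unit-length case of a theorem on shortest paths in arbitrary graphs.

\begin{theorem}[{Chuzhoy~\cite[Theorem 1.1]{Chu21}}]\label{thm:apsp}
Let $c/\log\log m<\epsilon<1$, where $c$ is a sufficiently large constant. For an $m$-edge graph undergoing online edge deletions, there is a deterministic data structure with total update time $O(m^{1+O(\epsilon)}(\log m)^{O(1/\epsilon^2)})$ and approximation factor $\alpha=O((\log m)^{2^{O(1/\epsilon)}})$ that answers the following queries about vertices $s,t$ at current distance $d$:
\begin{itemize}
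\item return an estimate $\hat d$ with $d\le\hat d\le\alpha d$, in time $O(\log m)$;
\item return an $s$--$t$ path $P$ of length at most $\alpha d$, in time $O(|P|+\log m)$.
\end{itemize}
\end{theorem}

We take $\epsilon=(\log\log m)^{-1/2}$, and use breadth-first search when $m$ is too small for this choice to be allowed. The total update time is then $m^{1+o(1)}$. Since $m<n^2$, we may take $\alpha$ to be an integer that depends only on $n$, with $\alpha=n^{o(1)}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 2]
Set $\gamma(n)=2^{15}\alpha^4\log^2n$, and apply Corollary~\ref{cor:haxell} with $\beta=\alpha^2$. The length bound is $r=\alpha^2h\le\gamma(n)/\phi$.

The oracle runs the structure of Theorem~\ref{thm:apsp} on $G\setminus F$. To answer $\Query(i)$, it obtains the estimate $\hat d$ for $s_i$ and $t_i$. If $\hat d>\alpha h$, then $d>h$, and it returns $\bot$. Otherwise $d\le\alpha h$, and a path query yields a path of length at most $\alpha^2h=r$, which it returns after erasing any loops. This is an $h$-oracle.

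The $O(\log n)$ copies cost $m^{1+o(1)}$ in total, and the queries cost $O(q(r+\log m))=O(m\log m)$.
\end{proof}

\section{The Matching Algorithm: Proof of Lemma~\ref{lem:matching}}\label{sec:matching}

\subsection{The Algorithm}

Each $a\in A$ has a \emph{level} $\ell(a)$. Level $j$ has its own copy $\mathcal O_j$ of the oracle, created when it is first queried. We write $F_j$ for the forbidden set of $\mathcal O_j$.

\begin{algorithm}[H]
\caption{Perfect Matching by Levels and Evictions.}
\begin{algorithmic}[1]
\State $M\gets\emptyset$, and $\ell(a)\gets0$ for all $a\in A$.
\While{some $a\in A$ is not covered by $M$}
  \State $j\gets\ell(a)$, and $e\gets\mathcal O_j.\Query(a)$.
  \If{$e=\bot$}
    \State $\ell(a)\gets j+1$. \Comment{A \emph{promotion}.}
  \Else \Comment{An \emph{insertion of level $j$}.}
    \State Evict from $M$ all edges that meet $e$, and add $e$ to $M$.
    \State Forbid every vertex of $B(e)$ in each of $\mathcal O_0,\dots,\mathcal O_j$.
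  \EndIf
\EndWhile
\State \Return $M$.
\end{algorithmic}
\end{algorithm}

The edges of $M$ are always pairwise disjoint, so $M$ is a perfect matching if the loop ends. At all times, $F_j$ is the union of the sets $B(e)$ over all past insertions of level at least $j$.

\subsection{Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
Stop the algorithm after any finite number of iterations. For $j\ge0$, let
\[
x_j=\text{the number of insertions of level at least $j$ so far},\qquad y_j=|\{a\in A:\ell(a)\ge j\}|.
\]
We prove two inequalities between these numbers.

\emph{Few insertions are repeated.} An edge $e$ inserted at level $i$ avoids $F_i$, and its $A$-vertex was uncovered. So it evicts only edges that were inserted at levels below $i$. It evicts at most $r$ of them, since they are disjoint and each meets $B(e)$. Hence at most $rx_{j+1}$ of the insertions counted by $x_j$ have been undone. The others are distinct edges of $M$, and so they cover distinct vertices of $A$ of level at least $j$. Thus
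\begin{equation}\label{eq:evict}
x_j\le y_j+r\,x_{j+1}.
\end{equation}

\emph{Few vertices are promoted.} Every vertex of level at least $j+1$ has received $\bot$ from $\mathcal O_j$. It was then blocked by $F_j$ in $H_{\le h}$, and it still is, because $F_j$ only grows. Since $|F_j|\le rx_j$, the Haxell condition gives
\begin{equation}\label{eq:promote}
y_{j+1}\le\frac{r\,x_j}{4r^2}=\frac{x_j}{4r}.
\end{equation}

We claim that $x_j\le2y_j$ for all $j$, and prove it by downward induction. If $j$ exceeds all current levels, then $x_j=0$. If $x_{j+1}\le2y_{j+1}$, then \eqref{eq:evict} and \eqref{eq:promote} give
\[
x_j\le y_j+2r\,y_{j+1}\le y_j+\tfrac12x_j ,
\]
so $x_j\le2y_j$, as claimed.

Substituting the claim into \eqref{eq:promote} gives $y_{j+1}\le y_j/(2r)$, and therefore $y_j\le|A|/2^j$. In particular no level exceeds $\log|A|$, which bounds the number of oracles. There have been $x_0\le2|A|$ insertions and $\sum_{j\ge1}y_j\le|A|$ promotions. These bounds hold whenever we stop, so the loop ends after at most $3|A|$ iterations, each making one query.

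For the running time, keep a list of the uncovered vertices of $A$, and record for each $b\in B$ the edge of $M$ that contains it, if any. Adding or evicting an edge then takes $O(r)$ time, and there are at most as many evictions as insertions. The number of calls to \Forbid{} is at most $r\sum_{j\ge0}x_j\le4r|A|$. So the time spent outside the oracles is $O(|B|+r|A|)$, which is $O(|B|)$ by \eqref{eq:size}.
\end{proof}

\end{document}
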